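\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mumax}{\mu_{\max}}

\numberwithin{equation}{section}

\begin{document}

\title[The Lefschetz bound for complete intersections]
{Semistable Artinian Modules and the Lefschetz Bound for Complete
Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artinian complete intersection of socle degree $s$, defined
by $n$ forms of degree $d$ in characteristic zero. The conjecture that $A$
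has the Weak Lefschetz property says that one general linear form generates
$A$ in all degrees above $s/2$. We prove that $r$ general linear forms
generate $A$ in all degrees above $(\frac12+\frac{2}{\sqrt{r+1}})s$,
whatever $n$ and $d$ are, and that the constant $\frac12$ is optimal. It
follows that $O(n^{2/3})$ general linear forms reach the conjectured bound
$s/2$ exactly. We also give estimates for unequal degrees. The main tool is
a Grauert-M\"ulich theorem for Artinian modules in which the gap is
$1/(r+1)$. The conjecture itself remains open.
\end{abstract}

\maketitle

Mathematical Subject Classification (2020): primary: 13E10, 13C40,
secondary: 13D40, 14J60, 16G20.

Keywords: Weak Lefschetz property, complete intersection, semistable
module, Grauert-M\"ulich Theorem, reduction number, syzygy bundle.

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero and let
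$R=K[X_1,\ldots,X_n]$. A regular sequence of forms $f_1,\ldots,f_n$ of
degrees $d_i\geq 2$ defines the Artinian complete intersection
$$A=R/(f_1,\ldots,f_n)=A_0\oplus\ldots\oplus A_s,\qquad
s=\sum_{i=1}^n(d_i-1).$$
For general linear forms $\ell_1,\ldots,\ell_r$ we write $\rho_r(A)$ for
the largest degree in which $A/(\ell_1,\ldots,\ell_r)$ is not zero. This is
the \emph{$r$-reduction number} of $A$ (cf. \cite{hoatrung}). By Gorenstein
duality, the \emph{Weak Lefschetz property} (WLP), which asks that a
general linear form has maximal rank in every degree, amounts to
$$\rho_1(A)\leq s/2.$$
We call $s/2$ the \emph{Lefschetz bound}. The \emph{Strong Lefschetz
property} asks that the maps $\ell^{s-2i}:A_i\to A_{s-i}$ be bijective for
a general $\ell$ and all $i\leq s/2$.

It is a long-standing conjecture, going back to \cite{rrr}, that every
complete intersection satisfies the Lefschetz bound. This is known for
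monomial, and hence for generic, complete intersections \cite{stanley}, and
for $n\leq3$ \cite{hmnw}. Brenner and Kaid \cite{brennerkaid} explained the
case $n=3$ by the semistability of the syzygy bundle and the Theorem of
Grauert-M\"ulich. Little is known in many variables. For forms of one degree
$d$, Alzati and Re \cite{alzatire} proved injectivity up to degree $d$, and
Boij, Migliore, Mir\'o-Roig and Nagel \cite{bmmn} recently extended this to
degree $(3d-1)/2$. By duality this bounds $\rho_1(A)$ by roughly $s-3d/2$.
For several linear forms there are the obvious bound $(n-r)(d-1)$ and the
Eakin-Sathaye theorem (cf. \cite{hoatrung}). For fixed $r$ and $d$, all
these bounds differ from the socle degree $s=n(d-1)$ by a constant, whereas
the conjecture predicts half of it.

Our aim is to obtain the factor $1/2$ for arbitrary forms $f_i$, using a
number of linear forms which depends neither on $n$ nor on $d$. Put
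$$\Delta=\sqrt{(d_1^2+\ldots+d_n^2)/2}.$$
We prove in Theorem \ref{main} that every complete intersection satisfies
$$\frac s2-\Delta\sqrt r\ \leq\ \rho_r(A)\ \leq\
\frac s2+\Delta\sqrt{\frac{n+1}{r+1}}.$$
The upper bound is useful when the degrees are of comparable size. For
equal degrees we get (Corollary \ref{equal})
$$\frac12-\sqrt{\frac{2r}{n}}\ \leq\ \frac{\rho_r(A)}{s}\ \leq\
\frac12+\frac{2}{\sqrt{r+1}}.$$
So $4/\varepsilon^2$ general linear forms reach the Lefschetz bound up to an
error $\varepsilon s$. We deduce that $O(n^{2/3})$ forms reach it exactly
(Corollary \ref{exact}); the obvious bound needs $n/2$ forms. In Theorem
\ref{series} we also bound the whole Hilbert series of
$A/(\ell_1,\ldots,\ell_r)$. We do not prove the Lefschetz bound for $r=1$.
In that case an asymptotic statement of the above kind would already imply
the conjecture (Remark \ref{final}).

We follow \cite{brennerkaid} in relating Lefschetz properties to
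semistability, but we apply this notion to the algebra itself. The slope of
a graded module is its average degree. The Strong Lefschetz property then
means that $A$ is semistable over $K[\ell]$, and Theorem \ref{main} shows
that $A$ is nearly semistable over $K[\ell_1,\ldots,\ell_r]$. The new
ingredient is Theorem \ref{gm}, an analogue of the Theorem of
Grauert-M\"ulich whose gap $1/(r+1)$ tends to zero.

Several ideas are borrowed. The device of differentiating a general linear
form is familiar from the Socle Lemma of Huneke and Ulrich
\cite{hunekeulrich}, and repeated differentiation in the parameters from
\cite{ekl}. The matrix roots in Lemma \ref{roots} are the generalized
Clifford modules which produce Ulrich modules in \cite{backelinherzog} and
\cite{hub}. Commuting forms with noncommutative coefficients also serve to
compare a regular sequence with pure powers in the recent preprint
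\cite{openai} on the Eisenbud-Green-Harris conjecture; we do not use its
results.

\section{Semistable modules and the Theorem of Grauert-M\"ulich}

We fix $r\geq1$ and put $S=K[w_1,\ldots,w_r]$. In this section all modules
are graded and of finite length, and homomorphisms have degree zero. The
\emph{center} of a finite dimensional graded vector space $M\neq0$ is
$$\mu(M)=\frac{\sum_m m\dim M_m}{\dim M}.$$
An $S$-module $M\neq0$ is \emph{semistable} if $\mu(N)\geq\mu(M)$ for every
submodule $N\neq0$, and \emph{stable} if the inequality is strict for
$N\neq M$. This is King's stability \cite{king} for the quiver with vertex
set $\ZZ$ and $r$ arrows from each $m$ to $m+1$, with the weights
$m-\mu(M)$. The following observation motivates the definition.

\begin{proposition}\label{slp}
A complete intersection $A$ has the Strong Lefschetz property if and only
if it is a semistable $K[\ell]$-module for a general linear form $\ell$.
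\end{proposition}

\begin{proof}
We have $\mu(A)=s/2$, and $A$ is a direct sum of cyclic $K[\ell]$-modules.
A summand living in the degrees $a,\ldots,b$ is semistable with center
$(a+b)/2$. So $A$ is semistable if and only if $a+b=s$ for all summands,
and then all the maps $\ell^{s-2i}:A_i\to A_{s-i}$ are bijective. A summand
with $a+b<s$ prevents injectivity for $i=a$, and one with $a+b>s$ prevents
surjectivity for $i=s-b$.
\end{proof}

We use the standard formal properties of slope stability (cf.
\cite[Section 2]{reineke}). A semistable module has a filtration with
stable factors of the same center, and an extension of semistable modules
of the same center is semistable. Every module $M$ has a
\emph{Harder-Narasimhan filtration}, whose factors are semistable with
strictly increasing centers. The center of the last factor is the largest
center of a nonzero quotient of $M$. We denote it by $\mumax(M)$ and put
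$\mumax(0)=-\infty$. For a submodule $N\subseteq M$ we have
\begin{equation}\label{mumax}
\mumax(M/N)\leq\mumax(M)\leq\max\{\mumax(N),\mumax(M/N)\}.
\end{equation}
For a real number $c$ let $M\langle c\rangle$ be the step of the filtration
which is made up of the factors of center at most $c$. It is the largest
submodule $N$ with $\mumax(N)\leq c$.

The tensor product $E\otimes_KF$ of two $S$-modules is an $S$-module by
$w_i(a\otimes b)=w_ia\otimes b+a\otimes w_ib$. The next lemma is proved
like its counterpart for vector bundles (cf. also \cite{ddr} for exterior
tensor products of quiver representations).

\begin{lemma}\label{tensor}
If $E$ and $F$ are semistable, then $E\otimes_KF$ is semistable with center
$\mu(E)+\mu(F)$.
\end{lemma}

\begin{proof}
The center is clearly additive. By the Lefschetz principle we may assume
$K=\CC$, and by filtering we may assume that $E$ and $F$ are stable. By
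King's theorem \cite[Proposition 6.5]{king}, the components of a stable
module $M$ carry Hermitian metrics such that
\begin{equation}\label{moment}
\sum_{i=1}^r(w_iw_i^*-w_i^*w_i)=(m-\mu(M))\id\quad\text{on }M_m.
\end{equation}
(King uses integral weights, but multiplying the metric on $M_m$ by
$\lambda^m$ multiplies the left side by $\lambda$.) Operators on the first
factor of $E\otimes F$ commute with operators on the second. Hence the
product metric on $M=E\otimes F$ again satisfies \eqref{moment}.

Let $N\neq0$ be a submodule of this $M$, with orthogonal projection $p$.
Then $w_ip=pw_ip$, and in terms of the Hilbert-Schmidt norm we obtain
$$(\mu(N)-\mu(M))\dim N=\sum_i\tr\big(p(w_iw_i^*-w_i^*w_i)\big)
=\sum_i\big(\|pw_i\|^2-\|pw_ip\|^2\big)\geq0.\qedhere$$
\end{proof}

Now let $M$ be an $R$-module. We choose indeterminates $a_{ij}$ for
$1\leq i\leq r$ and $1\leq j\leq n$, and an algebraic closure $\Omega$ of
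$K(a_{ij})$. We regard $M_\Omega=M\otimes_K\Omega$ as a module over
$S_\Omega=\Omega[w_1,\ldots,w_r]$, where $w_i$ acts as the generic linear
form $\sum_ja_{ij}X_j$. The derivations $\partial/\partial a_{ij}$ extend
uniquely to commuting derivations of $\Omega$. Acting on the second factor,
they define additive operators $\partial_{ij}$ of degree zero on
$M_\Omega$. These commute with each other and with $X_1,\ldots,X_n$, and
\begin{equation}\label{leibniz}
\partial_{ij}(w_kv)=w_k\partial_{ij}v+\delta_{ik}X_jv.
\end{equation}
For an $S_\Omega$-submodule $N\subseteq M_\Omega$ we put
$$N^+=N+\sum_jX_jN+\sum_{i,j}\partial_{ij}N.$$

\begin{theorem}\label{gm}
Let $M$ be an $R$-module and let $N$ be an $S_\Omega$-submodule of
$M_\Omega$. Then the following holds:
\begin{enumerate}
\item $N^+$ is an $S_\Omega$-submodule and
$\mumax(N^+)\leq\mumax(N)+\frac1{r+1}$.
\item For every $c$ we have
$R_1\cdot M_\Omega\langle c\rangle\subseteq
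M_\Omega\langle c+\frac1{r+1}\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the $S_\Omega$-module with basis $e_1,\ldots,e_r$ in degree $0$
and $e_0$ in degree $1$, where $w_ke_i=\delta_{ik}e_0$ for $i\geq1$. A
nonzero submodule contains $e_0$, so its center is the reciprocal of its
dimension. Therefore $T$ is stable with center $1/(r+1)$.

For each $j$ we define $\Phi_j:N\otimes_\Omega T\to M_\Omega/N$ by
$$v\otimes e_i\longmapsto\partial_{ij}v\quad(1\leq i\leq r),\qquad
v\otimes e_0\longmapsto-X_jv.$$
This is $\Omega$-linear, since
$\partial_{ij}(\lambda v)-\lambda\partial_{ij}v=(\partial_{ij}\lambda)v$
lies in $N$. By \eqref{leibniz} we have for $i\geq1$
$$\Phi_j(w_k(v\otimes e_i))=\partial_{ij}(w_kv)-\delta_{ik}X_jv
=w_k\Phi_j(v\otimes e_i),$$
and the corresponding identity for $e_0$ is clear. So $\Phi_j$ is a
homomorphism of $S_\Omega$-modules. The sum of the images of
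$\Phi_1,\ldots,\Phi_n$ is $N^+/N$. Hence $N^+$ is a submodule, and $N^+/N$
is a quotient of $(N\otimes T)^{\oplus n}$.

We tensor the Harder-Narasimhan filtration of $N$ with $T$. By Lemma
\ref{tensor}, applied over $\Omega$, the factors remain semistable and
their centers increase by $1/(r+1)$. Thus
$\mumax(N\otimes T)=\mumax(N)+1/(r+1)$, and (1) follows from
\eqref{mumax}. Part (2) follows by taking $N=M_\Omega\langle c\rangle$.
\end{proof}

\begin{remark}
The maps $\Phi_j$ play the role of the second fundamental form in the proof
of the classical Theorem of Grauert-M\"ulich. The gap $1/(r+1)$ is optimal
for all $r<n$. To see this, let $V=R_1$ act by exterior multiplication on
$M=\bigwedge^rV\oplus\bigwedge^{r+1}V$, placed in the degrees $0$ and $1$.
Let $W\subset V_\Omega$ be spanned by the generic forms. Then
$M_\Omega\langle0\rangle=\bigwedge^rW$. For $x\in V\setminus W$, the
subspace $x\wedge(\bigwedge^{r-1}W\oplus\bigwedge^rW)$ is a direct summand
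of $M_\Omega$ isomorphic to $T$. So $x\wedge\bigwedge^rW$ is not contained
in $M_\Omega\langle c\rangle$ for $c<1/(r+1)$.
\end{remark}

\section{Complete intersections}

From now on $A=R/(f_1,\ldots,f_n)$ is a complete intersection as in the
introduction. We first show that a graded subspace of $A$ whose center lies
well below $s/2$ grows quickly under multiplication by $R_1$. To this end we
compare $A$ with the monomial complete intersection of the same type.

\begin{lemma}[cf. \cite{backelinherzog}, \cite{hub}]\label{roots}
There are an integer $e\geq1$ and commuting $e\times e$ matrices
$t_1,\ldots,t_n$ of linear forms such that $t_i^{d_i}=f_i\cdot\id$.
\end{lemma}

\begin{proof}
We first show that every form of degree $d$ is the $d$th power of a matrix
of linear forms, by induction on the number of its terms, beginning with the
zero form. Suppose $t^d=f\cdot\id$ and let $y_1,\ldots,y_d$ be linear forms.
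Let $\zeta$ be a primitive $d$th root of unity. We define $d\times d$
matrices by $Ye_j=y_je_{j+1}$ and $Ze_j=\zeta^je_j$, with indices modulo
$d$. Then $Y^d=y_1\cdots y_d\cdot\id$, $Z^d=\id$ and $ZY=\zeta YZ$. So the
$q$-binomial theorem at $q=\zeta$ gives
$$(t\otimes Z+\id\otimes Y)^d=(t\otimes Z)^d+(\id\otimes Y)^d
=(f+y_1\cdots y_d)\cdot\id.$$
Now we choose such a root for each $f_i$, and let it act on the $i$th factor
of the tensor product over $R$ of the $n$ corresponding free modules.
\end{proof}

We fix these matrices and consider the finite set
$$B=\{0,\ldots,d_1-1\}\times\ldots\times\{0,\ldots,d_n-1\}
\times\{1,\ldots,e\}.$$
The \emph{degree} of $q=(\alpha_1,\ldots,\alpha_n,\nu)\in B$ is
$|q|=\sum_i\alpha_i$. A \emph{successor} of $q$ is an element of $B$
obtained by increasing one $\alpha_i$ by $1$. An \emph{$i$-line} is a set of
$d_i$ elements of $B$ which differ only in $\alpha_i$.

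\begin{proposition}\label{transfer}
One can attach to every graded subspace $P\subseteq A$ a subset
$Q(P)\subseteq B$ with the following properties:
\begin{enumerate}
\item $Q(P)$ has exactly $e\dim P_m$ elements of degree $m$.
\item If $P\subseteq P'$, then $Q(P)\subseteq Q(P')$.
\item If $R_1P\subseteq P'$, then $Q(P')$ contains all successors of the
elements of $Q(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices make $R^e$ a graded module over a polynomial ring
$K[t_1,\ldots,t_n]$. It is finitely generated, and
$t_1^{d_1},\ldots,t_n^{d_n}$ is a regular sequence on it, so it is free. Its
Hilbert series is $e/(1-z)^n$. Hence a basis $u_1,\ldots,u_e$ of its
component of degree zero is a basis over $K[t_1,\ldots,t_n]$. Consequently
the monomials $t^\alpha u_\nu$ with $(\alpha,\nu)\in B$ form a $K$-basis of
$$A^e=R^e/(t_1^{d_1},\ldots,t_n^{d_n})R^e.$$
We order $B$ lexicographically and let $Q(P)$ be the set of leading
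monomials of the nonzero elements of $P^{\oplus e}\subseteq A^e$. Then (1)
and (2) are clear. If $R_1P\subseteq P'$, then
$t_iP^{\oplus e}\subseteq(P')^{\oplus e}$, because the entries of $t_i$ are
linear forms. If $v$ has the leading monomial $t^\alpha u_\nu$ and
$\alpha_i<d_i-1$, then $t_iv$ has the leading monomial $t_it^\alpha u_\nu$.
This proves (3).
\end{proof}

\begin{corollary}\label{growth}
Let $0\neq P\subseteq P'\subseteq A$ be graded subspaces with
$R_1P\subseteq P'$. Then
$$\frac s2-\mu(P)\leq\frac{\Delta^2}{4}
\left(\frac{\dim P'}{\dim P}-1\right).$$
\end{corollary}

\begin{proof}
Write $Q=Q(P)$ and $Q'=Q(P')$, and fix $i$. The function
$\omega(j)=j(d_i-j)/2$ satisfies $0\leq\omega(j)\leq d_i^2/8$ for
$0\leq j\leq d_i$, and $\omega(j+1)-\omega(j)=(d_i-1)/2-j$. We divide the
intersection of $Q$ with each $i$-line into maximal intervals. On an
interval $a\leq\alpha_i\leq b$ the sum of the numbers $(d_i-1)/2-\alpha_i$
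is $\omega(b+1)-\omega(a)$. This is at most $0$ if $b=d_i-1$. Otherwise it
is at most $d_i^2/8$, and the element following the interval lies in
$Q'\setminus Q$. Different intervals are followed by different elements, so
$$\sum_{(\alpha,\nu)\in Q}\Big(\frac{d_i-1}{2}-\alpha_i\Big)
\leq\frac{d_i^2}{8}\,|Q'\setminus Q|.$$
We sum over $i$ and divide by $|Q|=e\dim P$.
\end{proof}

In the opposite direction, Macaulay's theorem limits growth. We use it in
the following form, due to Bj\"orner, Frankl and Stanley \cite{bfs}. Let $h$
be the Hilbert function of a standard graded algebra. If
$h(k+1)=\binom{k+1+y}{k+1}$ for a real number $y\geq0$, then
$h(k)\geq\binom{k+y}{k}$.

\begin{lemma}\label{macaulay}
Let $G$ be a finitely generated graded module over a standard graded
polynomial ring, generated in degree zero, and let $k,b\geq0$ be integers.
Suppose either that $k\geq1$ and $\dim G_k\leq\binom{k+b}{k}$, or that the
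ring has $b+1$ variables. Then
$$\dim G_{k+1}\leq\Big(1+\frac{b}{k+1}\Big)\dim G_k.$$
\end{lemma}

\begin{proof}
The second case is trivial for $k=0$ and is contained in the first for
$k\geq1$. In the first case we filter $G$ by adding one generator at a time.
The factors inherit the hypothesis, so we may assume that $G$ is cyclic, and
also that $G_{k+1}\neq0$. Write $\dim G_{k+1}=\binom{k+1+y}{k+1}$ with
$y\geq0$. Then $\binom{k+y}{k}\leq\dim G_k\leq\binom{k+b}{k}$, whence
$y\leq b$. The claim follows from
$\binom{k+1+y}{k+1}=(1+\frac y{k+1})\binom{k+y}{k}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be an Artinian complete intersection of type $(d_1,\ldots,d_n)$
and socle degree $s$. Let $r\geq1$ and put
$\delta=\Delta\sqrt{(n+1)/(r+1)}$. Then the following holds:
\begin{enumerate}
\item For general linear forms $\ell_1,\ldots,\ell_r$, every nonzero graded
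$K[\ell_1,\ldots,\ell_r]$-submodule of $A$ has center at least
$s/2-\delta$, and every nonzero graded quotient module has center at most
$s/2+\delta$.
\item We have $s/2-\Delta\sqrt r\leq\rho_r(A)\leq s/2+\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Gorenstein duality, a quotient of center $c$ corresponds to a submodule
of center $s-c$. So in (1) it is enough to treat submodules. The tuples
$(\ell_1,\ldots,\ell_r)\in R_1^r$ which admit a submodule with a given
Hilbert function form a closed set, because Grassmannians are proper. There
are finitely many possible Hilbert functions. Hence it suffices to prove the
assertion at the geometric generic point, that is, for the $S_\Omega$-module
$A_\Omega$. The preceding results apply to $A_\Omega$, which is a complete
intersection over $\Omega$.

Let $N_0\subseteq A_\Omega$ be a nonzero submodule whose center $c$ is as
small as possible. Then $N_0$ is semistable, so $\mumax(N_0)=c$. We define
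$N_{k+1}=N_k^+$. Theorem \ref{gm} gives
$\mu(N_k)\leq\mumax(N_k)\leq c+k/(r+1)$. Since $R_1N_k\subseteq N_{k+1}$,
Corollary \ref{growth} yields for every $k\geq0$
\begin{equation}\label{key}
\frac s2-c\leq\frac k{r+1}+\frac{\Delta^2}{4}
\left(\frac{\dim N_{k+1}}{\dim N_k}-1\right).
\end{equation}

Put $N_{-1}=0$. The operators $X_j$ and $\partial_{ij}$ induce commuting
$\Omega$-linear maps $N_k/N_{k-1}\to N_{k+1}/N_k$. So
$\bigoplus_kN_k/N_{k-1}$, graded by $k$, is a module over a polynomial
ring, and it is generated by $N_0$. After adjoining one further variable we
get a module $G$, generated in degree zero, with $\dim G_k=\dim N_k$.

We now choose
$$k=\lfloor x\rfloor,\qquad x=\frac\Delta2\sqrt{(n+1)(r+1)}.$$
By the Cauchy-Schwarz inequality
$x\geq\frac12\sqrt{n\sum d_i^2}\geq(s+n)/2$. Hence $k\geq s/2$ and $k\geq1$.
The symmetry of the Hilbert function of $A$ gives
$\dim A_{>k}\leq\dim A_{\leq k-1}$, and therefore
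$$\dim G_k\leq\dim A\leq\binom{k+n}{n}+\binom{k-1+n}{n}
\leq\binom{k+n+1}{k}.$$
Thus Lemma \ref{macaulay} applies with $b=n+1$, and \eqref{key} becomes
$$\frac s2-c\leq\frac k{r+1}+\frac{\Delta^2(n+1)}{4(k+1)}
\leq\frac x{r+1}+\frac{\Delta^2(n+1)}{4x}=\delta.$$
This proves (1).

For (2) put $m=\rho_r(A)$. The forms $\ell_i$ act trivially on
$A/(\ell_1,\ldots,\ell_r)$. So its component of degree $m$ is a quotient of
the $K[\ell_1,\ldots,\ell_r]$-module $A$ with center $m$, and (1) gives the
upper bound.

For the lower bound let $P_k=A_{\leq m+k}$ for $k\geq0$ and $P_{-1}=0$. By
the definition of $m$ we have $P_{k+1}=P_k+\sum_i\ell_iP_k$ for $k\geq0$. So
$\bigoplus_kP_k/P_{k-1}$ is generated in degree zero over a polynomial ring
in $r$ variables. We adjoin one variable as before, and apply Corollary
\ref{growth} and the second case of Lemma \ref{macaulay}. This gives
$$\frac s2-m-k\leq\frac s2-\mu(P_k)\leq\frac{\Delta^2r}{4(k+1)}.$$
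For $k=\lfloor\Delta\sqrt r/2\rfloor$ we obtain $s/2-m\leq\Delta\sqrt r$.
\end{proof}

\begin{corollary}\label{equal}
If $d_1=\ldots=d_n=d$, so that $s=n(d-1)$, then
$$\Big(\frac12-\sqrt{\frac{2r}{n}}\Big)s\leq\rho_r(A)\leq
\Big(\frac12+\frac2{\sqrt{r+1}}\Big)s.$$
In particular $\rho_r(A)/s$ tends to $1/2$ as $r\to\infty$ and $r/n\to0$,
uniformly in $d$ and $A$. The upper bound also holds for $\rho_r(R/J)$, for
every $R_+$-primary homogeneous ideal $J$ generated in degrees at most $d$.
\end{corollary}

\begin{proof}
We have $\Delta=d\sqrt{n/2}\leq s\sqrt{2/n}$ and $n+1\leq2n$. An ideal $J$
as in the last assertion contains a regular sequence of $n$ forms of degree
$d$, so $R/J$ is a quotient of such an algebra $A$.
\end{proof}

\begin{corollary}\label{exact}
If $d_1=\ldots=d_n$ and $r\geq2\lceil(4n)^{2/3}\rceil$, then
$\rho_r(A)\leq s/2$.
\end{corollary}

\begin{proof}
Put $k=\lceil(4n)^{2/3}\rceil$. We may assume $r=2k<n$. Modulo $k$
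independent linear forms, the $f_i$ generate an Artinian ideal in $n-k$
variables. We apply Corollary \ref{equal} to it, with $k$ further forms. By
semicontinuity and because $k^{3/2}\geq4n$,
$$\rho_r(A)\leq\frac{(n-k)(d-1)}2+\frac{2n(d-1)}{\sqrt k}\leq\frac s2.
\qedhere$$
\end{proof}

\begin{remark}
Let $L\subset\PP^{n-1}$ be a general linear subspace of codimension
$r\leq n-3$. By \cite[Proposition 2.1]{brennerkaid}, the component of degree
$m$ of $A/(\ell_1,\ldots,\ell_r)$ is $H^1(L,\Syz(f_1,\ldots,f_n)(m)|_L)$. So
Theorem \ref{main} says that this group vanishes for $m>s/2+\delta$. The
generality of $L$ is essential. For $f_i=X_i^d$ and a coordinate subspace,
the group is nonzero up to $m=(n-r)(d-1)$.
\end{remark}

The second part of Theorem \ref{gm} also controls the size of
$A/(\ell_1,\ldots,\ell_r)$ in each degree. For small degrees $d_i$ this
leads to better constants. We write $H_M(z)$ for the Hilbert series of $M$.

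\begin{theorem}\label{series}
Let $A$ be an Artinian complete intersection and let
$\bar A=A/(\ell_1,\ldots,\ell_r)$ with general linear forms $\ell_i$. Then
for all real $z\geq1$
$$\frac{H_{\bar A}(z^{r+1})}{\dim A}\leq
\left(\frac{H_A(z)}{\dim A}\right)^{r+1}.$$
\end{theorem}

\begin{proof}
We may again work with the generic forms over $\Omega$. Put
$\gamma=1/(r+1)$. Let $E_1,E_2,\ldots$ be the Harder-Narasimhan factors of
$A_\Omega$, with centers $c_1<c_2<\ldots$. For $q\in B$ let $c(q)$ be the
least $c_k$ such that $q\in Q(A_\Omega\langle c_k\rangle)$. By Proposition
\ref{transfer} there are $e\dim E_k$ elements with $c(q)=c_k$, and their
average degree is $c_k$. Hence the function
$\psi(\theta)=\sum_{q\in B}\exp(\theta c(q))$ satisfies
$$\psi'(\theta)=\sum_{q\in B}|q|\exp(\theta c(q)).$$

By Theorem \ref{gm}(2) and Proposition \ref{transfer}(3) we have
$c(q')\leq c(q)+\gamma$ for every successor $q'$ of $q$. So for
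$\theta\geq0$ the function $\exp(\theta c(q)-\theta\gamma\alpha_i)$ is
nonincreasing along each $i$-line. Chebyshev's sum inequality, with the
weights $\exp(\theta\gamma\alpha_i)$, gives on each $i$-line
$$\sum\alpha_i\exp(\theta c(q))\leq
\frac{\sum_{j=0}^{d_i-1}j\exp(\theta\gamma j)}
{\sum_{j=0}^{d_i-1}\exp(\theta\gamma j)}\,\sum\exp(\theta c(q)).$$
We sum over all $i$-lines and over $i$. Since
$H_A(z)=\prod_i(1+z+\ldots+z^{d_i-1})$, the result is
$$\frac{d}{d\theta}\log\psi(\theta)\leq
(r+1)\frac{d}{d\theta}\log H_A(\exp(\theta\gamma)).$$
Integration from $0$ to $\theta=(r+1)\log z$ yields
$$\frac1{\dim A}\sum_k(\dim E_k)\,z^{(r+1)c_k}\leq
\left(\frac{H_A(z)}{\dim A}\right)^{r+1}.$$

Finally, $\bar A_{\geq m}$ is a quotient of $A_\Omega$ all of whose nonzero
submodules have center at least $m$. So $A_\Omega\langle c\rangle$ maps to
zero in it for $c<m$, and $\dim\bar A_{\geq m}\leq\sum_{c_k\geq m}\dim E_k$
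for every $m$. By partial summation
$H_{\bar A}(z^{r+1})\leq\sum_k(\dim E_k)z^{(r+1)c_k}$.
\end{proof}

\begin{example}
Let $A$ be a complete intersection of $n$ quadrics, for instance the
Jacobian ring of a smooth cubic hypersurface. Then $s=n$ and
$H_A(z)=(1+z)^n$. Put $p=\rho_r(A)/n$, which is smaller than $1$, and suppose
$p>1/2$. Theorem \ref{series} with $z=p/(1-p)$ gives
$$-p\log_2p-(1-p)\log_2(1-p)\geq\frac r{r+1}.$$
Thus for every $n$ we have $\rho_1(A)<0.89\,n$, $\rho_9(A)<0.69\,n$ and
$\rho_{99}(A)<0.56\,n$.
\end{example}

\begin{remark}\label{final}
Suppose that one could prove $\rho_1(A)\leq(\frac12+o(1))s$ as $n\to\infty$,
for all complete intersections of forms of a fixed degree $d$. Then all of
them would have WLP. Indeed, $A^{\otimes k}$ is such a complete intersection
with socle degree $ks$. A general linear form on it is a sum of general
forms $\ell^{(i)}$ on the factors, and the quotient by this sum maps onto
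$\bigotimes_iA/(\ell^{(i)})$. Hence $\rho_1(A^{\otimes k})\geq k\rho_1(A)$,
and letting $k\to\infty$ gives $\rho_1(A)\leq s/2$. So for equal degrees the
conjecture is equivalent to the statement that the error term
$2/\sqrt{r+1}$ in Corollary \ref{equal} can be replaced, for $r=1$, by one
which tends to zero as $n$ grows.
\end{remark}

\begin{thebibliography}{HMNW03}

\bibitem[AR19]{alzatire}
A.~Alzati and R.~Re, \emph{Complete intersections of quadrics and the weak
Lefschetz property}, Collect. Math. \textbf{70} (2019), 283--294.

\bibitem[BH89]{backelinherzog}
J.~Backelin and J.~Herzog, \emph{On Ulrich-modules over hypersurface rings},
Commutative algebra (Berkeley, CA, 1987), Math. Sci. Res. Inst. Publ.,
vol.~15, Springer, 1989, pp.~63--68.

\bibitem[BFS87]{bfs}
A.~Bj\"orner, P.~Frankl, and R.~Stanley, \emph{The number of faces of
balanced Cohen-Macaulay complexes and a generalized Macaulay theorem},
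Combinatorica \textbf{7} (1987), 23--34.

\bibitem[BMMN26]{bmmn}
M.~Boij, J.~C. Migliore, R.~M. Mir\'o-Roig, and U.~Nagel, \emph{Lefschetz
properties of complete intersections and maximal variation of hyperplane
sections}, arXiv:2610.25521.

\bibitem[BK07]{brennerkaid}
H.~Brenner and A.~Kaid, \emph{Syzygy bundles on $\PP^2$ and the weak
Lefschetz property}, Illinois J. Math. \textbf{51} (2007), 1299--1308.

\bibitem[DDR23]{ddr}
P.~Das, U.~V. Dubey, and N.~Raghavendra, \emph{Tensor product of
representations of quivers}, arXiv:2305.09159.

\bibitem[EKL95]{ekl}
L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, \emph{Local positivity of ample line
bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[HMNW03]{hmnw}
T.~Harima, J.~C. Migliore, U.~Nagel, and J.~Watanabe, \emph{The weak and
strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra
\textbf{262} (2003), 99--126.

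\bibitem[HUB91]{hub}
J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen-Macaulay
modules over strict complete intersections}, J. Pure Appl. Algebra
\textbf{71} (1991), 187--202.

\bibitem[HT03]{hoatrung}
L.~T. Hoa and N.~V. Trung, \emph{Borel-fixed ideals and reduction number},
J. Algebra \textbf{270} (2003), 335--346.

\bibitem[HU93]{hunekeulrich}
C.~Huneke and B.~Ulrich, \emph{General hyperplane sections of algebraic
varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem[Kin94]{king}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[Ope26]{openai}
OpenAI, \emph{Commuting division-coefficient forms and the Artinian
Eisenbud-Green-Harris conjecture}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem[RRR91]{rrr}
L.~Reid, L.~G. Roberts, and M.~Roitman, \emph{On complete intersections and
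their Hilbert functions}, Canad. Math. Bull. \textbf{34} (1991), 525--535.

\bibitem[Rei03]{reineke}
M.~Reineke, \emph{The Harder-Narasimhan system in quantum groups and
cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem[Sta80]{stanley}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner
property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\end{thebibliography}

\end{document}
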